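\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Ad{{\mathrm{Ad}}}
\def\End{{\mathrm{End}}}
\def\Hom{{\mathrm{Hom}}}
\def\Tr{{\mathrm{Tr}}}
\def\id{{\mathrm{id}}}
\def\op{{\mathrm{opp}}}
\def\NXN{{}_N{\mathcal{X}}_N}
\def\MXM{{}_M{\mathcal{X}}_M}
\def\cC{{\mathcal{C}}}
\def\cD{{\mathcal{D}}}
\def\cR{{\mathcal{R}}}
\def\ti{\tilde}
\def\lan{\langle}
\def\ran{\rangle}
\def\a{\alpha}
\def\be{\beta}
\def\e{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\Ga{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf A short proof of the duality for\\
generalized Longo-Rehren subfactors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\subset M$ be a non-degenerately braided subfactor.  By a theorem
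of Kawahigashi, the subfactor which Rehren associates with
$\a^\pm$-induction is dual to the Longo-Rehren subfactor
$M\otimes M^\op\subset R$ of the full system of $M$-$M$ morphisms.
We give a short proof by applying $\a$-induction once more, to the
composite inclusion $N\otimes N^\op\subset R$.  The proof starts from
the defining relations of the constructions involved.  It uses no
half-braidings, Drinfeld centers, modular invariance or graphical
calculus.
\end{abstract}

\section{Introduction}

The paper \cite{LR} of Longo and Rehren added two constructions to
Jones' theory of subfactors \cite{J}.  One attaches a subfactor
$M\otimes M^\op\subset R$ to a finite system of endomorphisms of a
factor $M$, and Izumi \cite{I} described the resulting $R$-$R$
morphisms in terms of half-braidings.  The other uses a braiding to
extend endomorphisms from a subfactor $N$ to $M$.  It was developed in
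\cite{X,BE,BEK1} and is known as {\sl $\a$-induction}.  Rehren
\cite{R2} then built a subfactor $N\otimes N^\op\subset P$ out of the
intertwiners between the two inductions $\a^+$ and $\a^-$.
Kawahigashi \cite{K} named it the {\sl generalized Longo-Rehren
subfactor} and proved that, for a non-degenerate braiding, it is dual
to the Longo-Rehren subfactor of the full system of $M$-$M$ morphisms.
The purpose of this paper is to give a simpler proof of this theorem
under the same hypotheses.

The proof in \cite{K} starts from the list of $R$-$R$ morphisms
obtained by B\"ockenhauer, Evans and Kawahigashi \cite{BEK3} from
Izumi's theory.  It solves the equations for the intertwiners into the
canonical endomorphism and evaluates the coefficients of the
$Q$-system graphically.  A second proof can be assembled from later
work.  Bischoff, Kawahigashi and Longo \cite[Proposition 4.18]{BKL}
identified Rehren's $Q$-system with a full center.  One combines this
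with Davydov's description of the full center \cite{D}, with the Morita
invariance of the Drinfeld center \cite{S}, and with M\"uger's theorems
\cite{Mu} that the center of a modular category factorizes and that the
$R$-$R$ morphisms form a Drinfeld center.

Both proofs pass through the quantum double, and we avoid this passage.
The composite inclusion $N\otimes N^\op\subset R$ is itself a braided
subfactor.  We take the given braiding on the first tensor factor and
the opposite one on the second, and apply ordinary $\a$-induction.
This gives a tensor functor $\eta$ into $\End(R)$ which is the identity
on intertwiners.  In Section \ref{Ind}, one commutation relation and
one comparison of dimensions show that $\eta$ is an equivalence onto
the $R$-$R$ morphisms.  In Section \ref{Dual}, Rehren's coefficients
are read off from a product of two elements of $R$.  We quote only
basic sector theory, the elementary identities for braidings and
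$\a$-induction, and the definitions of the two subfactors.

Several ingredients have earlier sources.  An equivalence as in
Proposition \ref{equiv} is due to
\cite[Theorem 3.9, Corollary 3.10]{BEK3}.  We prove it directly, and
our use of non-degeneracy is in the spirit of that paper.  The fact
that a single $\a$-induction can be an equivalence is the Azumaya
property; a categorical counterpart of the case $N=M$ is
\cite[Proposition 16]{BFRS}.  Our use of Frobenius reciprocity in
Section \ref{Dual} is the operator form of the standard way to transport
an algebra along an adjoint functor, as in \cite{D}.  That a monodromy
in the coefficients can be removed was observed by Rehren, as recorded
in \cite{I,K}.

\section{$\a$-induction to the Longo-Rehren factor}
\label{Ind}

Let $N\subset M$ be an inclusion of type III factors with finite index,
$\iota$ the inclusion map, and $\theta=\bar\iota\iota$.  Let $\NXN$ be
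a finite system of irreducible endomorphisms of $N$, closed under
conjugation and fusion, which contains the irreducible components of
$\theta$.  Let $\MXM$ be the system of irreducible components of
$\iota\la\bar\iota$, $\la\in\NXN$.  We write $\cC$ and $\cD$ for the
categories of finite direct sums from $\NXN$ and $\MXM$.  We suppose
that $\cC$ has a unitary braiding $\e^+$ and put
$\e^-(\la,\mu)=\e^+(\mu,\la)^*$.  The braiding is assumed to be
{\sl non-degenerate}: if $\la\in\NXN$ satisfies
$\e^+(\la,\nu)=\e^-(\la,\nu)$ for all $\nu\in\NXN$, then $\la=\id$.
This is the setting of \cite[Section 2]{K}.  Neither irreducibility of
$N\subset M$ nor chiral locality is required.

We write $\lan\rho,\si\ran=\dim\Hom(\rho,\si)$, and $\rho\prec\si$ if
$\rho$ is contained in $\si$.  For $s\in\Hom(\rho,\rho')$ and
$t\in\Hom(\si,\si')$ we put $s\times t=s\rho(t)=\rho'(t)s$.
On $\Hom(\rho,\rho)$ we use the trace $\Tr=d_\rho\Phi_\rho$, where
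$d_\rho$ is the dimension and $\Phi_\rho$ the standard left inverse.
It satisfies $\Tr(st)=\Tr(ts)$, and the standard right inverse gives
the same trace \cite{LRo}.  The statistics phases $\om_\la$ have
modulus one, with $\om_\id=1$, and they satisfy
\begin{equation}\label{mon}
\e^+(\mu,\la)\e^+(\la,\mu)\,t=\frac{\om_\nu}{\om_\la\om_\mu}\,t,
\qquad t\in\Hom(\nu,\la\mu),
\end{equation}
for $\la,\mu,\nu\in\NXN$.  (See \cite{R1} or \cite[Section 2]{BEK1}.)

For $\la\in\cC$, the endomorphisms $\a^\pm_\la$ of $M$ are defined by
\begin{equation}\label{adef}
\bar\iota\,\a^\pm_\la=\Ad(\e^\pm(\la,\theta))\,\la\,\bar\iota .
\end{equation}
For any braiding, degenerate or not, they have the following
properties.  (See \cite[Section 2.1]{BEK3} for this list.)
\begin{gather}
\a^\pm_\la\iota=\iota\la,\qquad
\a^\pm_{\la\mu}=\a^\pm_\la\a^\pm_\mu,\qquad
\Hom(\la,\mu)\subset\Hom(\a^\pm_\la,\a^\pm_\mu),\label{afun}\\
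\e^\pm(\la,\nu)\,\a^\pm_\la(y)=y\,\e^\pm(\la,\mu),\qquad
y\in\Hom(\iota\mu,\iota\nu).\label{anat}
\end{gather}
By (\ref{afun}), $\a$-induction preserves dimensions, direct sums and
conjugates.  We have $\a^\pm_\la\in\cD$, because
$\a^\pm_\la\prec\a^\pm_\la\iota\bar\iota=\iota\la\bar\iota$.

Let $j:M\to M^\op$ be the canonical antilinear $*$-isomorphism and put
$\rho^\op=j\rho j^{-1}$.  Let $\ka:M\otimes M^\op\to R$ be the
Longo-Rehren inclusion for $\MXM$.  It has
$\bar\ka\ka\cong\bigoplus_{\be\in\MXM}\be\otimes\be^\op$ and index
$w=\sum_{\be\in\MXM}d_\be^2$.  We use its presentation by generators
and relations \cite[Appendix A]{KLM}.  There are elements
$\psi_\be\in R$, $\be\in\MXM$, with $\psi_\id=1$, such that each element
of $R$ has a unique expansion $\sum_\be x_\be\psi_\be$ with
$x_\be\in M\otimes M^\op$, and
\begin{equation}\label{LRrel}
\psi_\be x=(\be\otimes\be^\op)(x)\psi_\be,\quad
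\psi_\be^*\psi_\be=d_\be,\quad
\psi_\be\psi_{\be'}=\sum_{\be'',v}(v\otimes j(v))\psi_{\be''}.
\end{equation}
Here $x\in M\otimes M^\op$, and $v$ runs over an orthonormal basis of
isometries in $\Hom(\be'',\be\be')$.  (In the notation of \cite{K},
$\psi_\be=\sqrt{w/d_\be}\,W_\be^*V$.)

It is convenient to label these generators by intertwiners.  For
$\rho,\si\in\cD$, the space $\Hom(\si,\rho)$ is identified with
$\bigoplus_\be\Hom(\be,\rho)\otimes\overline{\Hom(\be,\si)}$ through
$u\otimes\bar v\mapsto uv^*$.  So we can define a linear map
$\psi:\Hom(\si,\rho)\to R$ by
$$\psi(uv^*)=(u\otimes j(v))\psi_\be,\qquad
u\in\Hom(\be,\rho),\quad v\in\Hom(\be,\si).$$
The argument of $\psi$ is always understood to come with its source and
target.

\begin{lemma}\label{psi}
The map $\psi$ is a bijection from $\Hom(\si,\rho)$ onto
$\Hom(\ka,\ka(\rho\otimes\si^\op))$.  For intertwiners
$S,S'\in\Hom(\si,\rho)$, $T\in\Hom(\si',\rho')$, $s\in\Hom(\rho,\rho')$
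and $t\in\Hom(\si,\si')$ in $\cD$, we have
\begin{align}
\psi(S')^*\psi(S)&=\Tr(S'^*S),\label{p1}\\
(s\otimes j(t))\psi(S)&=\psi(sSt^*),\label{p2}\\
\psi(S)\psi(T)&=\psi(S\times T).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
By uniqueness of the expansion, $\sum_\be x_\be\psi_\be$ belongs to
$\Hom(\ka,\ka(\rho\otimes\si^\op))$ exactly when each $x_\be$ belongs to
$$\Hom(\be\otimes\be^\op,\rho\otimes\si^\op)
=\Hom(\be,\rho)\otimes j(\Hom(\be,\si)).$$
This is the first assertion.  For the formulas we may take $S=uv^*$ as
above, and take $S'$ or $T$ of the form $u'v'^*$, where $u',v'$ have
source $\be'\in\MXM$.  Both sides of (\ref{p1}) are then
$d_\be(u'^*u)(v^*v')$, which is zero unless $\be=\be'$.  Both sides of
(\ref{p2}) are $(su\otimes j(tv))\psi_\be$.  The last relation in
(\ref{LRrel}) says $\psi_\be\psi_{\be'}=\psi(1_{\be\be'})$, so the first
relation and (\ref{p2}) give
\[\psi(S)\psi(T)=\bigl((u\times u')\otimes j(v\times v')\bigr)
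\psi(1_{\be\be'})=\psi(S\times T).\qedhere\]
\end{proof}

We now turn to the composite inclusion
$\tau=\ka(\iota\otimes\iota^\op):N\otimes N^\op\to R$.
Let $\ti\cC$ be the category of finite direct sums of the endomorphisms
$\la\otimes\mu^\op$, $\la,\mu\in\NXN$.  It contains
$\bar\tau\tau\cong\bigoplus_\be
\bar\iota\be\iota\otimes(\bar\iota\be\iota)^\op$, and it has the
braiding
$$\ti\e(\la_1\otimes\la_2^\op,\mu_1\otimes\mu_2^\op)
=\e^+(\la_1,\mu_1)\otimes j(\e^-(\la_2,\mu_2)).$$
For $X\in\ti\cC$, let $\eta_X\in\End(R)$ be the $\a^+$-induction of $X$
with respect to $\tau$ and $\ti\e$.  Thus (\ref{afun}) holds for $\eta$
and $\tau$, and (\ref{anat}) gives
\begin{equation}\label{eta}
\eta_X(y)=\ti\e(X,Y)^*y,\qquad y\in\Hom(\tau,\tau Y).
\end{equation}
Recall that $M=Nr$ for an isometry $r\in\Hom(\iota,\iota\theta)$, and
note that $\a^\pm_\la(r)=\e^\pm(\la,\theta)^*r$ by (\ref{anat}).
Taking $y=r\otimes1$ and $y=1\otimes j(r)$ in (\ref{eta}), we see that
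$\eta_{\la\otimes\mu^\op}$ restricts to
$\a^+_\la\otimes(\a^-_\mu)^\op$ on $M\otimes M^\op$.  Hence Lemma
\ref{psi} gives
\begin{equation}\label{hom}
\Hom(\ka,\eta_{\la\otimes\mu^\op}\ka)
=\psi\bigl(\Hom(\a^-_\mu,\a^+_\la)\bigr).
\end{equation}

Let $\cR$ be the category of $R$-$R$ morphisms of the Longo-Rehren
subfactor, that is, of finite direct sums of components of
$\ka(\be\otimes\be'^\op)\bar\ka$ with $\be,\be'\in\MXM$.

\begin{proposition}\label{equiv}
We have $\Hom(\eta_X,\eta_Y)=\Hom(X,Y)$ for $X,Y\in\ti\cC$, and $\eta$
is an equivalence of $C^*$-tensor categories from $\ti\cC$ onto $\cR$.
\end{proposition}

\begin{proof}
Let $X=\la\otimes\mu^\op$ with $\la,\mu\in\NXN$, and suppose that
$\Hom(\id,\eta_X)$ has a non-zero element.  We claim that $X=\id$.  By
(\ref{hom}), the element is $\psi(S)$ for some non-zero
$S\in\Hom(\a^-_\mu,\a^+_\la)$.  Take any $\nu\in\NXN$ and put
$\rho=\iota\nu\bar\iota$.  From (\ref{adef}) and
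$\e^\pm(\,\cdot\,,\nu\theta)
=\nu(\e^\pm(\,\cdot\,,\theta))\e^\pm(\,\cdot\,,\nu)$ we get
$$u_+:=\e^+(\la,\nu\theta)\in\Hom(\a^+_\la\rho,\rho\a^+_\la),\qquad
u_-:=\e^-(\mu,\nu\theta)\in\Hom(\a^-_\mu\rho,\rho\a^-_\mu).$$
Since $\rho\iota=\iota\nu\theta$, we may apply (\ref{eta}) to
$y=\psi(1_\rho)$ with $Y=\nu\theta\otimes(\nu\theta)^\op$.  This gives
$$\psi(S)\psi(1_\rho)=\eta_X(\psi(1_\rho))\psi(S)
=(u_+^*\otimes j(u_-^*))\psi(1_\rho)\psi(S),$$
which by Lemma \ref{psi} means
$$S=u_+^*\rho(S)u_-.$$
The right hand side lies in $N$, since $\rho(M)\subset N$.  So
$S\in\Hom(\mu,\la)$, which forces $\la=\mu$ and makes $S$ a non-zero
scalar.  The same equation now reads
$\e^+(\la,\nu\theta)=\e^-(\la,\nu\theta)$.  As $\nu\prec\nu\theta$,
naturality gives $\e^+(\la,\nu)=\e^-(\la,\nu)$.  Since $\nu$ was
arbitrary, non-degeneracy proves the claim.

By decomposing into irreducibles we get
$\lan\id,\eta_Z\ran=\lan\id,Z\ran$ for all $Z\in\ti\cC$.  Taking
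$Z=\bar XY$ gives $\lan\eta_X,\eta_Y\ran=\lan X,Y\ran$, so the inclusion
$\Hom(X,Y)\subset\Hom(\eta_X,\eta_Y)$ is an equality.

In particular, $\eta$ sends inequivalent irreducibles to inequivalent
irreducibles.  By Frobenius reciprocity,
$$\lan\eta_X,\tau\bar\tau\ran=\lan\eta_X\tau,\tau\ran
=\lan\tau X,\tau\ran=\lan X,\bar\tau\tau\ran,$$
and therefore $\eta_{\bar\tau\tau}\prec\tau\bar\tau$.  Both have
dimension $d_\tau^2$, so they are equivalent.  It follows that
$\tau X\bar\tau=\eta_X\tau\bar\tau\cong\eta_{X\bar\tau\tau}$, and this
contains $\eta_X$.  By the definition of $\MXM$, the irreducible objects
of $\cR$ are precisely the components of the morphisms $\tau X\bar\tau$.
So $\eta$ takes its values in $\cR$ and reaches every object of $\cR$ up
to equivalence.
\end{proof}

\section{Rehren's $Q$-system and the dual subfactor}
\label{Dual}

We first write down the $Q$-system \cite{L} which defines the
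generalized Longo-Rehren subfactor $N\otimes N^\op\subset P$.  (See
\cite[page 400]{R2} or \cite[Section 2]{R3}.)  For each pair
$\la_1,\la_2\in\NXN$, choose a basis $\{\phi_l\}$ of
$\Hom(\a^+_{\la_1},\a^-_{\la_2})$ with
$\Tr(\phi_l^*\phi_{l'})=d_{\la_1}\delta_{ll'}$.  The index $l$ is
understood to include the pair $(\la_1,\la_2)$, and in the same way $m$
includes $(\mu_1,\mu_2)$ and $n$ includes $(\nu_1,\nu_2)$.  The index
$0$ belongs to $(\id,\id)$, with $\phi_0=1$.  Put
$X_l=\la_1\otimes\la_2^\op$ and $d_l=d_{\la_1}d_{\la_2}$.  When $t_1$ and
$t_2$ run over orthonormal bases of isometries in
$\Hom(\nu_1,\la_1\mu_1)$ and $\Hom(\nu_2,\la_2\mu_2)$, the operators
$t=t_1\otimes j(t_2)$ run over such a basis of $\Hom(X_n,X_lX_m)$.
Choose isometries $W_l\in N\otimes N^\op$ with $\sum_lW_lW_l^*=1$.
Then Rehren's $Q$-system is $(\Theta,W_0,W')$, where
\begin{gather}
\Theta=\sum_lW_lX_l(\,\cdot\,)W_l^*,\qquad
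W'=\sum_{l,m,n,t}\zeta^n_{lm,t}\,(W_l\times W_m)\,t\,W_n^*,\label{RQ}\\
\zeta^n_{lm,t}=\sqrt{\frac{d_{\la_2}d_{\mu_2}}{d_\Theta d_{\nu_2}}}\,
\frac{1}{d_{\nu_1}}
\Tr\bigl(t_1^*(\phi_l^*\times\phi_m^*)t_2\phi_n\bigr).\label{zeta}
\end{gather}

We look for these coefficients in $R$.  Write $\eta_l=\eta_{X_l}$ and
set
$$b_l=d_{\la_1}^{-1/2}\,\om_{\la_2}^{-1}\,\psi(\phi_l^*).$$
By (\ref{p1}) and (\ref{hom}), the $b_l$ with a fixed pair
$(\la_1,\la_2)$ form an orthonormal basis of isometries in
$\Hom(\ka,\eta_l\ka)$.

\begin{lemma}\label{prod}
We have
$$b_n^*\,t^*\,\eta_l(b_m)\,b_l=
\frac{\Tr\bigl(t_1^*(\phi_l^*\times\phi_m^*)t_2\phi_n\bigr)}
{\sqrt{d_{\la_1}d_{\mu_1}d_{\nu_1}}}.$$
\end{lemma}

\begin{proof}
Put $S=\phi_l^*$ and $T=\phi_m^*$, so that
$S\times T=\a^+_{\la_1}(T)S$ and $T\times S=T\a^-_{\mu_2}(S)$.  Two
applications of (\ref{anat}) give
$$\e^+(\la_1,\mu_1)(S\times T)=T\,\e^+(\la_1,\mu_2)\,S
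=(T\times S)\,\e^+(\la_2,\mu_2).$$
(This is the relation (E3) of \cite{R3}.)  Using (\ref{eta}) for
$y=\psi(T)$, then (\ref{p3}) and (\ref{p2}), and finally this relation,
we obtain
\begin{align*}
t^*\eta_l(\psi(T))\psi(S)
&=t^*\,\ti\e(X_l,X_m)^*\,\psi(T)\psi(S)\\
&=\psi\bigl(t_1^*\,\e^+(\la_1,\mu_1)^*(T\times S)\,
\e^-(\la_2,\mu_2)\,t_2\bigr)\\
&=\psi\bigl(t_1^*(S\times T)\,\e^+(\la_2,\mu_2)^*
\e^+(\mu_2,\la_2)^*\,t_2\bigr).
\end{align*}
By (\ref{mon}), this equals
$\om_{\la_2}\om_{\mu_2}\om_{\nu_2}^{-1}\psi(t_1^*(S\times T)t_2)$.
The phase cancels against those in $b_l$, $b_m$ and $b_n^*$, and
(\ref{p1}) gives the formula.
\end{proof}

The dual of $M\otimes M^\op\subset R$ is the basic construction
$R\subset R_1$.  Its $Q$-system is $(\Ga,V,W)$, where $\Ga=\ka\bar\ka$,
and $V\in\Hom(\id,\Ga)$ and
$W\in\Hom(\id,\bar\ka\ka)\subset M\otimes M^\op$ are isometries with
$V^*W=\Ga(V^*)W=w^{-1/2}$.  Note that $W$ belongs to both
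$\Hom(\ka,\Ga\ka)$ and $\Hom(\Ga,\Ga^2)$.

By Frobenius reciprocity, $U\mapsto U^*W$ is an antilinear bijection
from $\Hom(\eta_l,\Ga)$ onto $\Hom(\ka,\eta_l\ka)$.  It scales the inner
products by
\begin{equation}\label{Frob}
(U^*W)^*(U'^*W)=\frac{1}{w}\Tr(UU'^*)=\frac{d_l}{w}\,U'^*U .
\end{equation}
Indeed, the left hand side is a scalar since $\ka$ is irreducible.  So
it equals $(WV)^*UU'^*(WV)$, which is the standard right inverse of
$\Ga$ applied to $UU'^*$.  We define $U_l\in\Hom(\eta_l,\Ga)$ by
\begin{equation}\label{Ul}
U_l^*W=\sqrt{d_l/w}\;b_l .
\end{equation}

\begin{proposition}\label{Qsys}
The $U_l$ are isometries with $\sum_lU_lU_l^*=1$, and we have
$$V=U_0,\qquad
W=\sum_{l,m,n,t}\zeta^n_{lm,t}\,(U_l\times U_m)\,t\,U_n^*.$$
\end{proposition}

\begin{proof}
By (\ref{Frob}), the $U_l$ with a fixed pair $(\la_1,\la_2)$ form an
orthonormal basis of isometries in $\Hom(\eta_l,\Ga)$.  By Proposition
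\ref{equiv}, the $\eta_{\la_1\otimes\la_2^\op}$ are mutually
inequivalent irreducibles and include all components of $\Ga$.  Hence
$\sum_lU_lU_l^*=1$, and $w=d_\Ga=\sum_ld_l=d_\Theta$.  Since $b_0=1$
and $V^*W=w^{-1/2}$, we have $U_0=V$.

Again by Proposition \ref{equiv}, the operators $t$ form an orthonormal
basis of $\Hom(\eta_n,\eta_l\eta_m)$.  So $W$ has an expansion of the
stated form, with the coefficients $FU_n$, where
$$F=t^*(U_l\times U_m)^*W=\sqrt{d_l/w}\;t^*\eta_l(U_m^*)\,b_l
\in\Hom(\Ga,\eta_n).$$
As $W\in M\otimes M^\op$, we have $b_lW=\eta_l(W)b_l$.  Thus
(\ref{Ul}) gives
$$FW=\frac{\sqrt{d_ld_m}}{w}\,t^*\eta_l(b_m)\,b_l.$$
We apply (\ref{Frob}) with $U=U_n$ and $U'=F^*$ and find
$$FU_n=\frac{w}{d_n}(U_n^*W)^*FW
=\sqrt{\frac{d_ld_m}{wd_n}}\;b_n^*\,t^*\eta_l(b_m)\,b_l.$$
By Lemma \ref{prod} and $w=d_\Theta$, this is the number
$\zeta^n_{lm,t}$ in (\ref{zeta}).
\end{proof}

Compare Proposition \ref{Qsys} with (\ref{RQ}).  The operator
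$U=\sum_lU_lW_l^*$ is a unitary in $\Hom(\eta_\Theta,\Ga)$, and it
satisfies $UW_0=V$ and $(U\times U)W'=WU$.  This is a unitary
equivalence of $Q$-systems, and we have arrived at Kawahigashi's
theorem.

\begin{theorem}\label{main}
Suppose that the braiding on $\NXN$ is non-degenerate.  Then the
equivalence $\eta:\ti\cC\to\cR$ carries Rehren's $Q$-system
$(\Theta,W_0,W')$ to a $Q$-system unitarily equivalent to $(\Ga,V,W)$.
Thus the generalized Longo-Rehren subfactor $N\otimes N^\op\subset P$
for $\a^\pm$-induction and the dual of the Longo-Rehren subfactor
$M\otimes M^\op\subset R$ for $\MXM$ are isomorphic.
\end{theorem}

The word ``isomorphic'' has the same meaning here as in
\cite[Section 2]{K}: the two $Q$-systems, which live on different
factors, correspond under an equivalence of $C^*$-tensor categories.
As observed in \cite{K}, it follows that the $P$-$P$ morphisms form the
product of $\MXM$ with its opposite system, so they need not admit a
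braiding.  The chiral variant of the theorem and the results on nets in
\cite{K} are separate statements, which we do not treat here.

\begin{remark}
The system $\MXM$ is also the one generated by the two inductions
\cite[Theorem 5.10]{BEK1}.  We did not use this fact, and it follows
from Proposition \ref{equiv}.  For $\be\in\MXM$, the morphism
$\ka(\be\otimes\id)\bar\ka$ contains some $\eta_{\la\otimes\mu^\op}$.
Frobenius reciprocity and Lemma \ref{psi} then give
$$0\neq\lan\ka,\ka(\a^+_\la\bar\be\otimes(\a^-_\mu)^\op)\ran
=\lan\a^-_\mu,\a^+_\la\bar\be\ran
=\lan\be,\a^-_{\bar\mu}\a^+_\la\ran.$$
\end{remark}

\begin{remark}
From Rehren's work we took only the formulas (\ref{RQ}) and
(\ref{zeta}), and not his theorem that they define a $Q$-system.  In the
present setting that theorem is a consequence of Proposition
\ref{Qsys}, because $(\Ga,V,W)$ is a $Q$-system and $\eta$ is the
identity on intertwiners.
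\end{remark}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BFRS}
T. Barmeier, J. Fuchs, I. Runkel and C. Schweigert,
{\it Module categories for permutation modular invariants},
Int. Math. Res. Not. (2010), 3067--3100; arXiv:0812.0986.

\bibitem{BKL}
M. Bischoff, Y. Kawahigashi and R. Longo,
{\it Characterization of 2D rational local conformal nets and its
boundary conditions: the maximal case},
Doc. Math. {\bf 20} (2015), 1137--1184; arXiv:1410.8848.

\bibitem{BE}
J. B\"ockenhauer and D. E. Evans,
{\it Modular invariants, graphs and $\a$-induction for nets of
subfactors I}, Commun. Math. Phys. {\bf 197} (1998), 361--386.

\bibitem{BEK1}
J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi,
{\it On $\a$-induction, chiral generators and modular invariants for
subfactors}, Commun. Math. Phys. {\bf 208} (1999), 429--487.

\bibitem{BEK3}
J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi,
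{\it Longo-Rehren subfactors arising from $\a$-induction},
Publ. Res. Inst. Math. Sci. {\bf 37} (2001), 1--35; arXiv:math/0002154.

\bibitem{D}
A. Davydov, {\it Centre of an algebra},
Adv. Math. {\bf 225} (2010), 319--348.

\bibitem{I}
M. Izumi, {\it The structure of sectors associated with Longo-Rehren
inclusions I. General theory},
Commun. Math. Phys. {\bf 213} (2000), 127--179.

\bibitem{J}
V. F. R. Jones, {\it Index for subfactors},
Invent. Math. {\bf 72} (1983), 1--25.

\bibitem{K}
Y. Kawahigashi,
{\it Generalized Longo-Rehren subfactors and $\a$-induction},
Commun. Math. Phys. {\bf 226} (2002), 269--287; arXiv:math/0107127.

\bibitem{KLM}
Y. Kawahigashi, R. Longo and M. M\"uger,
{\it Multi-interval subfactors and modularity of representations in
conformal field theory}, Commun. Math. Phys. {\bf 219} (2001), 631--669.

\bibitem{L}
R. Longo, {\it A duality for Hopf algebras and for subfactors I},
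Commun. Math. Phys. {\bf 159} (1994), 133--150.

\bibitem{LR}
R. Longo and K.-H. Rehren, {\it Nets of subfactors},
Rev. Math. Phys. {\bf 7} (1995), 567--597.

\bibitem{LRo}
R. Longo and J. E. Roberts, {\it A theory of dimension},
$K$-Theory {\bf 11} (1997), 103--159.

\bibitem{Mu}
M. M\"uger, {\it From subfactors to categories and topology II. The
quantum double of tensor categories and subfactors},
J. Pure Appl. Algebra {\bf 180} (2003), 159--219.

\bibitem{R1}
K.-H. Rehren, {\it Braid group statistics and their superselection
rules}, in: The algebraic theory of superselection sectors
(Palermo, 1989), World Scientific, 1990, 333--355.

\bibitem{R2}
K.-H. Rehren, {\it Canonical tensor product subfactors},
Commun. Math. Phys. {\bf 211} (2000), 395--406.

\bibitem{R3}
K.-H. Rehren, {\it New subfactors associated with closed systems of
sectors}, arXiv:math/9911148.

\bibitem{S}
P. Schauenburg, {\it The monoidal center construction and bimodules},
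J. Pure Appl. Algebra {\bf 158} (2001), 325--346.

\bibitem{X}
F. Xu, {\it New braided endomorphisms from conformal inclusions},
Commun. Math. Phys. {\bf 192} (1998), 349--403.

\end{thebibliography}
\end{footnotesize}
\end{document}
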